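\documentclass[a4paper,reqno,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}

\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{step}[theorem]{Step}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Optimal H\"older constant for the Guan--Li flow]{The optimal H\"older constant for the Guan--Li mean curvature flow on warped product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
V\'etois proved that the Guan--Li flow of a starshaped hypersurface in a warped product over $\Sp^n$ converges if the $C^{1/2}$ seminorm of the initial radial function is small. We show that the optimal bound on this seminorm is $\min 2\phi\,(n(\phi\phi''-\phi'^2)_+)^{-1/4}$, where $\phi$ is the warping function, and that equality is allowed. This holds for every $\phi$ when $n=1$, and under the condition $\phi\phi''-\phi'^2\le\frac{3(n-1)}{2(3n-5)}$ when $n\ge2$. The constant in the latter condition is also optimal. For initial data of small oscillation, the same formula gives the threshold between convergence and blow-up for all $n$ and all $\phi$.
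\end{abstract}

\maketitle

\section{Introduction and main results}\label{Sec1}

Let $n\ge1$, let $I$ be a compact interval with nonempty interior, and let $\phi\in C^\infty(I,(0,\infty))$. We endow $\Sp^n\times I$ with the metric $\phi(\rho)^2g_{\Sp^n}+d\rho^2$. The flow of Guan and Li~\cite{GuanLi}, extended to these spaces by Guan, Li, and Wang~\cite{GuanLiWang} (see also Cant~\cite{Cant} for curves), moves a hypersurface with normal speed $n\phi'-H\langle\phi\,\partial_\rho,\nu\rangle$, where $H$ is the mean curvature and $\nu$ is the outward unit normal. For graphs over $\Sp^n$, it reads
\begin{equation}\label{Eq1}
\left\{\begin{aligned}
&\partial_t\rho=\cQ[\rho]:=\divergence\Big(\frac{\nabla\rho}{W}\Big)+n\frac{\phi'(\rho)}{\phi(\rho)}\frac{|\nabla\rho|^2}{W}&&\text{in }\Sp^n\times[0,T)\\
&\rho(\cdot,0)=\rho_0&&\text{on }\Sp^n,
\end{aligned}\right.
\end{equation}
where $W:=\sqrt{\phi(\rho)^2+|\nabla\rho|^2}$. Throughout the paper, $\rho_0\in C^\infty(\Sp^n,I)$ and $T$ is the maximal existence time of the smooth solution. This solution takes its values in $\rho_0(\Sp^n)$ by the maximum principle. By the standard theory of quasilinear parabolic equations (see~\cite[Chapters~8 and~12]{Lie}), $T$ can only be finite if $|\nabla\rho|$ is unbounded, in which case we say that the solution \emph{blows up}. We say that it \emph{converges} if $T=\infty$ and $\rho(\cdot,t)$ tends uniformly and exponentially fast to a constant. We set
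$$\kappa:=\phi\phi''-\phi'^2\qquad\text{and}\qquad\kappa_+:=\max(\kappa,0).$$

\begin{theorem}[Guan and Li~\cite{GuanLi}, Guan, Li, and Wang~\cite{GuanLiWang}]\label{ThA}
If $\kappa\le0$ in $I$, then every solution of \eqref{Eq1} converges.
\end{theorem}

Without a sign condition on $\kappa$, the best result that we know of is due to V\'etois. It involves the modulus of continuity
$$\omega_{\rho_0}(\theta):=\sup\{|\rho_0(y)-\rho_0(x)|:\dist(x,y)=\theta\}.$$
We call a number $\lambda\in(0,\infty)$ \emph{admissible} if the solution of \eqref{Eq1} converges whenever
\begin{equation}\label{Eq2}
\omega_{\rho_0}(\theta)\le\lambda\sqrt\theta\qquad\forall\theta\in[0,\pi],
\end{equation}
and we let $\lambda_0$ be the supremum of the admissible numbers.

\begin{theorem}[V\'etois~\cite{Vet}]\label{ThB}
For all $n$, $I$, and $\phi$, every sufficiently small $\lambda>0$ is admissible.
\end{theorem}

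It is also proved in~\cite{Vet} that the exponent $1/2$ cannot be lowered when $n=1$, $\phi$ is even, and $\phi''(0)>0$. The examples given there do not address the exponent $1/2$ itself, and they give no upper bound on $\lambda_0$. The purpose of this paper is to compute $\lambda_0$. We define
$$\lambda_*:=\min_I\frac{2\phi}{(n\kappa_+)^{1/4}}\in(0,\infty],\qquad\kappa_1:=\infty,\qquad\kappa_n:=\frac{3(n-1)}{2(3n-5)}\quad\text{for }n\ge2.$$
Our main result is the following:

\begin{theorem}\label{Th1}
Assume that either $n=1$, or $n\ge2$ and $\kappa\le\kappa_n$ in $I$. Then $\lambda\in(0,\infty)$ is admissible if and only if $\lambda\le\lambda_*$. In particular, $\lambda_0=\lambda_*$.
\end{theorem}

Theorem~\ref{ThA} is the case $\lambda_*=\infty$. Note that $\kappa_2=3/2$ and $\kappa_n>1/2$ for all $n$. For instance, in the three-dimensional Schwarzschild space of mass $m>0$, we have $\kappa=3m/\phi-1\le1/2$, and so $\lambda_0=4m$ as soon as $I$ contains the horizon $\{\phi=2m\}$.

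\smallskip
Theorem~\ref{Th1} follows from the next two results, in which $n$ and $\phi$ are arbitrary. We define
$$\lambda_1:=\min_I\frac{2\phi}{\big(n\max(\kappa_+,\kappa_+^2/\kappa_n)\big)^{1/4}}\le\lambda_*,$$
so that $\lambda_1=\lambda_*$ under the assumption of Theorem~\ref{Th1}.

\begin{theorem}\label{Th2}
Let $n\ge1$ and $\phi\in C^\infty(I,(0,\infty))$.
\begin{enumerate}
\item[(i)] Every $\lambda\in(0,\infty)$ such that $\lambda\le\lambda_1$ is admissible.
\item[(ii)] If $\lambda_*<\infty$, then there exists $\beta=\beta(I,\phi,n)\ge0$ such that the solution of \eqref{Eq1} converges whenever
$$\omega_{\rho_0}(\theta)\le\lambda_*\sqrt{\frac{\theta}{1+\beta\theta}}\qquad\forall\theta\in[0,\pi].$$
\end{enumerate}
\end{theorem}

\begin{theorem}\label{Th3}
Let $n\ge1$ and $\phi\in C^\infty(I,(0,\infty))$. For all $\lambda>\lambda_*$ and $\varepsilon>0$, there exists $\rho_0\in C^\infty(\Sp^n,I)$ such that
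\begin{equation}\label{Eq3}
\omega_{\rho_0}(\theta)\le\min\big(\lambda\sqrt\theta,\varepsilon\big)\qquad\forall\theta\in[0,\pi]
\end{equation}
and the solution of \eqref{Eq1} blows up in finite time.
\end{theorem}

By Theorem~\ref{Th2}(ii), condition \eqref{Eq3} implies convergence if $\lambda<\lambda_*$ and $\varepsilon$ is small. Thus $\lambda_*$ is always the exact threshold for data of small oscillation. Since $\min(\lambda\sqrt\theta,\varepsilon)\le\lambda^{2\sigma}\varepsilon^{1-2\sigma}\theta^\sigma$ for $\sigma\in(0,1/2)$, Theorem~\ref{Th3} also contains the blow-up result of~\cite{Vet}.

\smallskip
One may then expect that $\lambda_0=\lambda_*$ in all cases. Our last result shows that this is false in every dimension $n\ge2$.

\begin{theorem}\label{Th4}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] If $K>\kappa_n$, $\phi(\rho)=1/\cos(\sqrt K\rho)$, and $I=[-R,R]$ with $0<R\sqrt K<\pi/2$, then $\lambda_0<\lambda_*$.
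\item[(ii)] If $\phi(\rho)=\cosh(k\rho)$ and $I=[-1,1]$, then $\lambda_0\le C_nk^{-1}\log k$ for large $k$, where $C_n$ depends only on $n$.
\end{enumerate}
\end{theorem}

In (i), we have $\kappa=K\phi^4$, whose maximum can be made arbitrarily close to $\kappa_n$. Hence $\kappa_n$ cannot be replaced by a larger number in Theorem~\ref{Th1}, and $\beta$ cannot always be taken to be zero in Theorem~\ref{Th2}(ii). In (ii), we have $\kappa=k^2$, $\lambda_*=2n^{-1/4}k^{-1/2}$, and $\lambda_1=2(\kappa_n/n)^{1/4}k^{-1}$. Hence for large $\kappa$, the bound $\lambda_0\ge\lambda_1$ is optimal up to a logarithmic factor. We do not determine the exact value of $\lambda_0\in[\lambda_1,\lambda_*]$ when $\lambda_1<\lambda_*$.

\smallskip
We prove Theorem~\ref{Th2} in Section~\ref{Sec2}. Like~\cite{Vet}, we use the two-point maximum principle of Kruzhkov~\cite{Kru} and Andrews and Clutterbuck~\cite{AndClu1,AndClu2}. We also borrow from~\cite{Vet} the variations with unequal weights at the two points and the moduli $\sqrt{\theta+\delta}-\sqrt\delta$. The main new ingredient is a sharp inequality for functions such that $u''\le\frac4ne^{2u}$, which we prove in Section~\ref{Sec3}. We prove Theorems~\ref{Th3} and~\ref{Th4} in Section~\ref{Sec4}. Our barriers end with a vertical tangent, where they need no boundary condition, and this is why Theorem~\ref{Th3} requires no symmetry of $\phi$. The mechanism of blow-up is related to the hyperbolic behavior of diffusion equations with bounded flux, which was studied by Bertsch and Dal Passo~\cite{BerDal}.

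\section{Proof of Theorem~\ref{Th2}}\label{Sec2}

To a positive quantity $q$, we associate
\begin{equation}\label{Not1}
c:=\frac1{\sqrt{1+q^2}}\,,\qquad S:=qc^{3/2}=\sqrt{c-c^3},\qquad G:=(n-1)c+c^3.
\end{equation}
At a point where $p:=|\nabla\rho|>0$, in an orthonormal frame such that $\nabla\rho=pe_n$, expanding the divergence gives
\begin{equation}\label{Frame}
\cQ[\rho]=\frac{S^2}p\rho_{nn}+\frac cp\sum_{i=1}^{n-1}\rho_{ii}+p\frac{\phi'(\rho)}{\phi(\rho)}G,\qquad\text{with }q=\frac{\phi(\rho)}p\,.
\end{equation}
Given $u\in C^2([0,1])$, we use the notation \eqref{Not1} with $q=e^u$. Subscripts then denote values at points of $[0,1]$, and we set
\begin{equation}\label{Not2}
Y:=(\sqrt{c_0}-\sqrt{c_1})^2\qquad\text{and}\qquad\widetilde c:=\frac{c_0+\sqrt{c_0c_1}+c_1}3\,.
\end{equation}
The constants $\lambda_*$ and $\kappa_n$ come from the following lemma, whose proof is postponed to Section~\ref{Sec3}.

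\begin{lemma}\label{Key}
Let $u\in C^2([0,1])$ be such that $u''\le\frac4ne^{2u}$. If $n=1$, then
$$[u'G]_0^1<(S_0+S_1)^2.$$
If $n\ge2$ and moreover $u''\le F$ for some constant $F>0$, then
$$[u'G]_0^1+2(n-1)Y-\mu_nF^2\,\widetilde c<(S_0+S_1)^2,\qquad\text{where }\mu_n:=\frac{n(3n-5)}{12}\,.$$
\end{lemma}

Let $\Omega\in C^2((0,\infty))$ be such that $\Omega>0$, $\Omega'>0$, and $\Omega''\le0$. We say that $\Omega$ \emph{touches} $\rho$ at $(x_0,y_0,t)$, where $x_0\ne y_0$, if
$$\rho(y,t)-\rho(x,t)\le\Omega(\dist(x,y))\qquad\forall x\ne y,$$
with equality at $(x_0,y_0)$. In this situation, we write
\begin{gather*}
\theta:=\dist(x_0,y_0),\qquad h:=\Omega(\theta),\qquad p:=\Omega'(\theta),\\
u(\tau):=\log\frac{\phi(\rho(x_0,t)+\tau h)}p\,,\qquad\cI:=\frac hp\big(\partial_t\rho(y_0,t)-\partial_t\rho(x_0,t)\big).
\end{gather*}
Note that $u'=h\phi'/\phi$ and $u''=h^2\kappa/\phi^2$.

\begin{step}\label{St1}
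If $\Omega$ touches $\rho$ at $(x_0,y_0,t)$, then
\begin{equation}\label{St1Eq1}
\cI\le\frac{h\Omega''(\theta)}{p^2}(S_0+S_1)^2+[u'G]_0^1+\frac{(n-1)h}{p\theta}\big(Y-\theta^2\,\widetilde c\,\big).
\end{equation}
Moreover, there exists $C=C(I,\phi,n)$ such that
\begin{equation}\label{St1Eq2}
\frac{\cI}{4S_{1/2}^2}\le\frac{h\Omega''(\theta)}{p^2}(1-Ch^2)+\frac{4h^2p^2}{\lambda_*^4}(1+Ch^2)+Ch^2\Big(1+\frac h{p\theta}\Big).
\end{equation}
\end{step}

\begin{proof}[Proof of Step~\ref{St1}]
Let $\Gamma:[0,\theta]\to\Sp^n$ be a minimizing geodesic from $x_0$ to $y_0$ and let $(e_1,\dotsc,e_n)$ be a parallel orthonormal frame along $\Gamma$ with $e_n=\Gamma'$. Given an index $i$ and an affine function $\chi$, let $\ell(r)$ be the length of the curve $\Gamma_r(s):=\exp_{\Gamma(s)}(r\chi(s)e_i(s))$. The variation formulas for the length give
\begin{align*}
&\ell'(0)=\chi(\theta)-\chi(0),&&\ell''(0)=0&&\text{if }i=n,\\
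&\ell'(0)=0,&&\ell''(0)=\int_0^\theta(\chi'^2-\chi^2)\,ds&&\text{if }i<n.
\end{align*}
The smooth function $r\mapsto\rho(\Gamma_r(\theta),t)-\rho(\Gamma_r(0),t)-\Omega(\ell(r))$ has a local maximum at $r=0$. This is also true if $\theta=\pi$. Since $i$ and $\chi$ are arbitrary, the first-order condition gives $\nabla\rho=pe_n$ at $x_0$ and $y_0$. We apply the second-order condition with $(\chi(0),\chi(\theta))=(-S_0,S_1)$ for $i=n$ and with $(\chi(0),\chi(\theta))=(\sqrt{c_0},\sqrt{c_1})$ for $i<n$. This gives
\begin{align*}
S_1^2\rho_{nn}(y_0,t)-S_0^2\rho_{nn}(x_0,t)&\le\Omega''(\theta)(S_0+S_1)^2,\\
c_1\rho_{ii}(y_0,t)-c_0\rho_{ii}(x_0,t)&\le p\,(Y/\theta-\theta\,\widetilde c\,)\qquad\text{for }i<n,
\end{align*}
and \eqref{St1Eq1} follows from \eqref{Frame}.

We now prove \eqref{St1Eq2}. The first two derivatives of $\log c$ and $\log S$ with respect to $u$ are bounded. Hence, as functions of $\tau$, the logarithms of $\phi$, $c$, and $S$ have first derivatives $O(h)$ and second derivatives $O(h^2)$, uniformly in $p$. Moreover, $h$ is at most the length of $I$. Since $c'=-S^2u'$ and $S^2\le c$, we have $|(\sqrt c)'|\le S|u'|$. Therefore
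$$(S_0+S_1)^2\ge4S_0S_1\ge4S_{1/2}^2(1-Ch^2)\qquad\text{and}\qquad Y\le Ch^2S_{1/2}^2.$$
Since $u'G'\le0$, $0<G\le nc$, $nu''\le16h^2\phi^2/\lambda_*^4$, and $\phi^2c=(p^2+\phi^2)S^2$, the midpoint rule gives
$$[u'G]_0^1\le\int_0^1u''G\,d\tau\le\frac{16h^2}{\lambda_*^4}\int_0^1\phi^2c\,d\tau\le\frac{16h^2}{\lambda_*^4}(p^2+C)S_{1/2}^2(1+Ch^2).$$
We obtain \eqref{St1Eq2} by inserting these three estimates into \eqref{St1Eq1}.
\end{proof}

For $\lambda>0$ and $\beta\ge0$, we define $\Omega_{\lambda,\beta}(\theta):=\lambda\sqrt{\theta/(1+\beta\theta)}$.

\begin{step}\label{St2}
Assume that either $\lambda\le\lambda_1$ and $\beta=0$, or $\lambda\le\lambda_*<\infty$ and $\beta$ is larger than some constant depending only on $I$, $\phi$, and $n$. Then $\cI<0$ wherever $\Omega_{\lambda,\beta}$ touches $\rho$.
\end{step}

\begin{proof}[Proof of Step~\ref{St2}]
For $\Omega=\Omega_{\lambda,\beta}$, we have
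\begin{equation}\label{St2Eq1}
hp=\frac{\lambda^2}{2(1+\beta\theta)^2}\,,\qquad\frac h{p\theta}=2(1+\beta\theta),\qquad\frac{h\Omega''(\theta)}{p^2}=-(1+4\beta\theta).
\end{equation}
In the first case, the condition $\lambda\le\lambda_1$ gives
$$u''=\frac{\lambda^4\kappa}{4\phi^4}e^{2u}\le\frac4ne^{2u}\qquad\text{and, if }n\ge2,\qquad u''=\frac{\lambda^2\theta\kappa}{\phi^2}\le F:=4\theta\sqrt{\frac{\kappa_n}n}\,.$$
By the definition of $\kappa_n$, we have $\mu_nF^2=2(n-1)\theta^2$. Thus $\cI<0$ by \eqref{St1Eq1}, \eqref{St2Eq1}, and Lemma~\ref{Key}. In the second case, since $h^2(1+\beta\theta)\le\lambda_*^2\theta$, it follows from \eqref{St1Eq2} and \eqref{St2Eq1} that $\cI\le4S_{1/2}^2(C'-4\beta)\theta$ for some $C'=C'(I,\phi,n)$. Thus $\cI<0$ if $\beta>C'/4$.
\end{proof}

Next, we show that a H\"older bound with a constant below $\lambda_*$ implies a gradient bound.

\begin{step}\label{St3}
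Let $t_1\in[0,T)$ and $\lambda'\in(0,\lambda_*)$. If $\omega_{\rho(\cdot,t)}(\theta)\le\lambda'\sqrt\theta$ for all $\theta\in[0,\pi]$ and $t\in[t_1,T)$, then $|\nabla\rho|$ is bounded in $\Sp^n\times[0,T)$.
\end{step}

\begin{proof}[Proof of Step~\ref{St3}]
We fix $\lambda\in(\lambda',\lambda_*)$ and set $\Omega_\delta(\theta):=\lambda(\sqrt{\theta+\delta}-\sqrt\delta)$ for $\delta>0$. By scaling, there exists $R>0$ independent of $\delta$ such that $\Omega_\delta(\theta)\ge\lambda'\sqrt\theta$ for $\theta\ge R\delta$. For $\theta\le R\delta$, we have $\Omega_\delta(\theta)\ge\lambda\theta/(2\sqrt{(1+R)\delta})$. As $\rho(\cdot,t_1)$ is Lipschitz, it follows that for small $\delta$, the inequality
\begin{equation}\label{St3Eq1}
\omega_{\rho(\cdot,t)}\le\Omega_\delta\qquad\text{in }[0,\pi]
\end{equation}
holds at $t=t_1$. Note that \eqref{St3Eq1} implies $|\nabla\rho(\cdot,t)|\le\lambda/(2\sqrt\delta)$. Let $T'\in(t_1,T]$ be maximal such that $|\nabla\rho|\le\lambda/\sqrt\delta$ for $t\in[t_1,T')$. It suffices to prove \eqref{St3Eq1} for $t\in[t_1,T')$, since this forces $T'=T$.

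If \eqref{St3Eq1} fails, then for some $\varepsilon\in(0,\lambda\sqrt\delta)$, there is a first time in $(t_1,T')$ at which $\rho(y,t)-\rho(x,t)-\Omega_\delta(\dist(x,y))$ reaches the value $\varepsilon$. This occurs at two distinct points. There, $\Omega:=\Omega_\delta+\varepsilon$ touches $\rho$ and $\cI\ge0$. Moreover, $\theta\le R\delta$ by the choice of $R$. Setting $\widehat h:=\lambda\sqrt{\theta+\delta}$, we have
$$h\le\widehat h,\qquad p=\frac{\lambda^2}{2\widehat h}\,,\qquad\frac{\Omega''(\theta)}{p^2}=-\frac1{\widehat h}\,,\qquad\frac h{p\theta}\le\frac\lambda{p\sqrt\delta}\le2\sqrt{1+R}.$$
Hence \eqref{St1Eq2} gives
$$\frac\cI{4S_{1/2}^2}\le\frac h{\widehat h}\Big(-1+\frac{\lambda^4}{\lambda_*^4}+C''\delta\Big),$$
where $C''$ does not depend on $\delta$ and $\varepsilon$. For small $\delta$, this contradicts $\cI\ge0$.
\end{proof}

\begin{proof}[End of proof of Theorem~\ref{Th2}]
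Let $(\lambda,\beta)$ be as in Step~\ref{St2} and assume that $\omega_{\rho_0}\le\Omega_{\lambda,\beta}$. We define
$$Z(x,y,t):=\frac{\rho(y,t)-\rho(x,t)}{\Omega_{1,\beta}(\dist(x,y))}\quad\text{for }x\ne y,\qquad Z(x,x,t):=0,$$
and $\Lambda(t):=\max Z(\cdot,\cdot,t)$, so that $\Lambda(0)\le\lambda$. Since $\rho$ is smooth, $Z$ and $\partial_tZ$ are continuous in $(\Sp^n)^2\times[0,T)$. Hence $\Lambda$ is continuous, and its right derivative is the maximum of $\partial_tZ$ over the set where $Z(\cdot,\cdot,t)=\Lambda(t)$. By Step~\ref{St2} applied to $\Omega_{\Lambda(t),\beta}$, this derivative is negative whenever $0<\Lambda(t)\le\lambda$. Therefore there exist $t_1\in(0,T)$ and $\lambda'\in(0,\lambda)$ such that $\Lambda\le\lambda'$ in $[t_1,T)$. Since $\lambda'<\lambda_*$, Step~\ref{St3} shows that $|\nabla\rho|$ is bounded, and so $T=\infty$.

Let $V$ be a primitive of $\phi^n$ and $v:=V(\rho)$. Then \eqref{Eq1} becomes $\partial_tv=\divergence(\nabla v/W)$, so that the mean value $\overline v$ of $v$ is constant in time. The Poincar\'e inequality on $\Sp^n$ gives
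$$\frac d{dt}\int_{\Sp^n}(v-\overline v)^2=-2\int_{\Sp^n}\frac{|\nabla v|^2}W\le-\frac{2n}{\sup W}\int_{\Sp^n}(v-\overline v)^2.$$
Thus $v-\overline v$ decays exponentially in $L^2$, and also in $L^\infty$ by interpolation with the gradient bound. Hence $\rho$ converges to $V^{-1}(\overline v)$, which proves both (i) and (ii).
\end{proof}

\section{Proof of Lemma~\ref{Key}}\label{Sec3}

We set $F:=\infty$ if $n=1$, and $N(s):=\min(\frac4ne^{2s},F)$. By changing $\tau$ into $1-\tau$ if necessary, we may assume that $d:=u_1-u_0\ge0$. Since $N$ is positive and nondecreasing, minimizing the associated convex functional gives a solution $\widehat u\in C^2([0,1])$ of $\widehat u''=N(\widehat u)$ with the same boundary values as $u$. The maximum principle gives $\widehat u\le u$, whence $\widehat u'(0)\le u'(0)$ and $\widehat u'(1)\ge u'(1)$. It therefore suffices to prove the lemma for $\widehat u$, and so we assume from now on that
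\begin{equation}\label{ODE}
u''=N(u).
\end{equation}
We define $w(\tau):=u_0+\tau d-u(\tau)$,
$$J:=u'(1)-u'(0)>0,\qquad\text{and}\qquad L:=\int_0^1e^{2(u+w)}\,d\tau=\frac{q_1^2-q_0^2}{2d}\,,$$
with $L=q_0^2$ if $d=0$. Since $-w''=u''>0$ and $w(0)=w(1)=0$, we obtain
\begin{equation}\label{JL}
\frac4nL\ge\int_0^1u''e^{2w}\,d\tau\ge\int_0^1u''(1+2w)\,d\tau=J+2\int_0^1w'^2\,d\tau.
\end{equation}

\begin{step}\label{St4}
Lemma~\ref{Key} holds for $n=1$.
\end{step}

\begin{proof}[Proof of Step~\ref{St4}]
By \eqref{JL} and the inequality $\tanh(d/2)\le d/2$, we have $J<4L\le(q_0+q_1)^2$. Let $a:=(c_1/c_0)^{3/2}\in[e^{-3d/2},1]$. Then
\begin{align*}
c_0^{-3}[u'G]_0^1&=a^2J-(1-a^2)u'(0),\\
c_0^{-3}(S_0+S_1)^2&=a^2(q_0+q_1)^2+(1-a^2)q_0^2\Big(1+\frac{2ae^d}{1+a}\Big).
\end{align*}
As $2ae^d/(1+a)\ge e^{-d/2}$, it suffices to show that $-u'(0)\le q_0^2(1+e^{-d/2})$. We may assume that $u'(0)<0$. Then $u$ has a minimum at some $\tau_0\in(0,1)$, and \eqref{ODE} gives $q(\tau)=\nu/(2\cos(\nu(\tau-\tau_0)))$ with $\nu:=2q(\tau_0)$. Setting $s_0:=\nu\tau_0$ and $s_1:=\nu(1-\tau_0)$, we have $0<s_0\le s_1<\pi/2$, and the inequality to be proved becomes
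$$\frac{2\sin(2s_0)}{s_0+s_1}\le1+\sqrt{\frac{\cos s_1}{\cos s_0}}\,.$$
As functions of $s_1\in[s_0,\pi/2]$, the left-hand side is convex and the right-hand side is concave, so it suffices to check the endpoints. The case $s_1=s_0$ is clear. The case $s_1=\pi/2$ follows from $2\sin(2s_0)\le\min(4s_0,2)\le s_0+3/2$.
\end{proof}

In the rest of this section, $n\ge2$. On $[1/2,1]$, the functions $u(\tau)$ and $u(1-\tau)$ solve \eqref{ODE} and have ordered boundary values. Hence $u(\tau)\ge u(1-\tau)$ and $u''(\tau)\ge u''(1-\tau)$ on this interval, and so
$$\frac{u'(0)+u'(1)}2-d=\int_0^1\Big(\tau-\frac12\Big)u''\,d\tau\ge0.$$
Since $G_0\ge G_1$, we obtain $[u'G]_0^1\le J\overline G-d(G_0-G_1)$, where $\overline G:=(G_0+G_1)/2$. It thus remains to prove that
\begin{equation}\label{Goal}
\cD:=(S_0+S_1)^2+d(G_0-G_1)-2(n-1)Y-\Pi>0,\quad\text{where }\Pi:=J\overline G-\mu_nF^2\,\widetilde c.
\end{equation}
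Since $0<-w''\le F$ and $w'(0)-w'(1)=J$, we have
$$F\int_0^1w'^2\,d\tau\ge\frac{w'(0)^3-w'(1)^3}3\ge\frac{J^3}{12}\,.$$
In view of \eqref{JL}, the numbers $J$, $F$, and $L$ therefore satisfy
\begin{equation}\label{Constr}
J\le F\qquad\text{and}\qquad J+\frac{J^3}{6F}\le\frac4nL.
\end{equation}
We write $c_0=\alpha(1+\eta)$ and $c_1=\alpha(1-\eta)$ with $0\le\eta<1$, and we set
$$z:=\eta^2,\qquad\gamma:=\alpha^2(1+3z),\qquad M:=\alpha^2(1+z/3).$$
Then
\begin{equation}\label{Id1}
\overline G=\alpha(n-1+\gamma),\qquad S_0^2+S_1^2=2\alpha(1-\gamma),\qquad\widetilde c=\frac\alpha3\big(2+\sqrt{1-z}\big)=\alpha-\frac Y6\,,
\end{equation}
and, since $c_0<1$,
\begin{equation}\label{Id2}
\gamma\le1-\frac{2\eta(1-\eta)}{(1+\eta)^2}\le1.
\end{equation}
Finally, for $k\in[0,3/4]$, we define
$$E_k:=d\,(c_0-c_1+c_0^3-c_1^3)-(S_0-S_1)^2-4kY.$$

\begin{step}\label{St5}
We have
\begin{gather}
\alpha^{-2}\ge1+z+(1-z)^2L,\label{St5Eq1}\\
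\cD\ge4\alpha(1-\gamma)+E_{1/2}-\Pi,\label{St5Eq2}\\
E_k\ge4\alpha z\,(9M-k)_+\qquad\forall k\in[0,3/4].\label{St5Eq3}
\end{gather}
\end{step}

\begin{proof}[Proof of Step~\ref{St5}]
If $d=0$, then these are equalities. Assume that $d>0$, and let $\langle\cdot\rangle$ denote the mean value over $s\in[c_1,c_0]$. We have $\langle s^2\rangle=M$, $\langle s^3\rangle=\alpha^3(1+z)$, and $\langle s^4\rangle=\alpha^4(1+2z+z^2/5)$. Since $dc/du=-(c-c^3)$, Jensen's inequality gives
\begin{equation}\label{St5Eq4}
d=\int_{c_1}^{c_0}\frac{ds}{s-s^3}\ge\frac{2\alpha\eta}{\langle s-s^3\rangle}=\frac{2\eta}{1-\alpha^2(1+z)}\,.
\end{equation}
As $2dL=c_1^{-2}-c_0^{-2}=4\eta\alpha^{-2}(1-z)^{-2}$, this proves \eqref{St5Eq1}. By the Cauchy--Schwarz inequality, every $g\in C^1([c_1,c_0])$ satisfies
$$(g(c_0)-g(c_1))^2\le d\int_{c_1}^{c_0}g'(s)^2(s-s^3)\,ds.$$
Taking $g(s)=\sqrt s$ and $g(s)=\sqrt{s-s^3}$, we obtain
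$$4Y\le d\int_{c_1}^{c_0}(1-s^2)\,ds\qquad\text{and}\qquad4(S_0-S_1)^2\le d\int_{c_1}^{c_0}(1-3s^2)^2\,ds.$$
In particular, $(n-2)(d(c_0-c_1)-2Y)\ge0$, which together with \eqref{Id1} proves \eqref{St5Eq2}. Moreover, $E_k\ge2\alpha\eta\,d\,\langle f\rangle$, where
$$f(s):=\frac34-k+\Big(\frac92+k\Big)s^2-\frac94s^4\ge0\qquad\text{in }[0,1].$$
By \eqref{St5Eq4}, the inequality \eqref{St5Eq3} follows if $\langle f\rangle\ge(9M-k)(1-\alpha^2(1+z))$. The difference between the two sides is equal to
$$\frac34(1-3M)^2+\alpha^4z\Big(3+\frac95z\Big)-\frac23k\alpha^2z\ge\frac34(1-3M)^2-\alpha^2z\Big(\frac12-3\alpha^2\Big).$$
This is nonnegative if $\alpha^2\ge1/6$. If $\alpha^2<1/6$, then $M<2/9$ and $\frac34(1-3M)^2>\frac1{12}>\frac{\alpha^2}2$, so it is again nonnegative.
\end{proof}

\begin{step}\label{St6}
If $n=2$ and $z\ge2/5$, then $\cD>0$.
\end{step}

\begin{proof}[Proof of Step~\ref{St6}]
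Since $J\le F$ and $\mu_2=1/6$, we have $\Pi\le3\overline G^2/(2\widetilde c\,)$. By \eqref{Id1}, \eqref{St5Eq2}, and \eqref{St5Eq3}, it suffices to show that
$$\frac{9(1+\gamma)^2}{2(2+\sqrt{1-z})}-4(1-\gamma)<4z\Big(\frac{9+3z}{1+3z}\,\gamma-\frac12\Big)_+$$
for all $\gamma\in[0,1]$ and $z\in[2/5,1]$. If $\gamma\le1/6$, then the left-hand side is at most $\frac{49}{16}-\frac{10}3<0$. For $\gamma\in[1/6,1]$, the left-hand side is convex and the right-hand side is affine in $\gamma$. We are thus reduced to the case $\gamma=1$, namely
$$\frac{18}{2+\sqrt{1-z}}<2z+\frac{32z}{1+3z}\,.$$
Here the left-hand side is convex and the right-hand side is concave in $z$. For $z=1$, they are equal to $9$ and $10$. For $z=2/5$, the first is less than $360/55$, since $\sqrt{3/5}>3/4$, and the second is equal to $364/55$.
\end{proof}

\begin{proof}[End of proof of Lemma~\ref{Key}]
We may now assume that either $n\ge3$, or $n=2$ and $z\le2/5$. We first claim that
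\begin{equation}\label{End1}
\overline G\le12\mu_n\widetilde c.
\end{equation}
If $n\ge3$, then this follows from $\overline G\le n\alpha\le3n\widetilde c/2$. If $n=2$, then $\eta<16/25$ and $\sqrt{1-z}>3/4$, so that
$$\frac\eta{3(1+\sqrt{1-z})}<\frac18<\frac{1-\eta}{(1+\eta)^2}\,.$$
By \eqref{Id2}, this gives $\frac23(1-\sqrt{1-z})\le1-\gamma$, which is \eqref{End1}.

Next, we replace $J$ and $F$ by a single number. Let $j\in(0,J]$ be such that $j+j^2/6=J+J^3/(6F)$. Since $j\le J\le F$, we have
$$J-j=\frac16\Big(j^2-\frac{J^3}F\Big)\le\frac{j^2(F-j)}{6F}\le\frac{F^2-j^2}{12}\,.$$
It then follows from \eqref{Constr} and \eqref{End1} that
\begin{equation}\label{End2}
\Pi\le j\overline G-\mu_nj^2\,\widetilde c\qquad\text{and}\qquad Q:=\frac n4\Big(j+\frac{j^2}6\Big)\le L.
\end{equation}
Both inequalities remain true when $j$ is replaced by $\min(j,\overline G/(2\mu_n\widetilde c\,))$. We may thus assume that $j\le6$ if $n=2$, and that $j\le9/(3n-5)$ if $n\ge3$. In both cases $\mu_nj^2\le6$, so that $\mu_nj^2\,\widetilde c\ge\mu_nj^2\alpha-Y$ by \eqref{Id1}. We set
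$$P:=4-(n-1)j+\mu_nj^2\ge4-\frac{3(n-1)^2}{n(3n-5)}\,.$$
Then $P\ge5/2$ if $n=2$ and $P\ge3$ if $n\ge3$, and in particular $P>3z$. Expanding the product gives
\begin{equation}\label{End3}
R:=P(1+Q)-4-j=\frac{n(n-2)(3n-1)}{48}j^3+\frac{n^2(3n-5)}{288}j^4>0.
\end{equation}
The value of $\mu_n$ is exactly the one for which the term in $j^2$ vanishes in \eqref{End3}. By \eqref{St5Eq2} and \eqref{End2}, we have $\cD\ge\alpha(P-(4+j)\gamma)+E_{3/4}$. Using \eqref{St5Eq3}, and then \eqref{St5Eq1} and \eqref{End2}, we obtain
\begin{align*}
\alpha^{-3}\cD&\ge(P-3z)\big(1+z+(1-z)^2Q\big)-(4+j)(1+3z)+36z+12z^2\\
&=(1-z)^2R+zB,
\end{align*}
where
$$B:=33+9z-(4+j)(5-z)+(3-z)P-3(1-z)^2Q.$$
If $n\ge3$, then $j\le9/4$ and $Q\le\frac{27}{16}\cdot\frac{11}8<\frac73$. Hence $B\ge33-\frac{125}4+6-7>0$, and so $\cD>0$.

If $n=2$, then $R=j^4/72$, and we may assume that $0<z\le2/5$. We have
\begin{align*}
B&=25+9z-\Big(\frac{19}2-5z+\frac32z^2\Big)j+\Big(\frac14+\frac z3-\frac{z^2}4\Big)j^2\\
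&\ge25+9z-\Big(\frac{19}2-4z\Big)j+\frac{j^2}4\,.
\end{align*}
Since $(1-z)^2=z(3-\frac{21}4z)+(1-\frac52z)^2$, it follows that $\alpha^{-3}\cD\ge zg(z)$, where
$$g(z):=\Big(3-\frac{21}4z\Big)\frac{j^4}{72}+\frac{j^2}4-\Big(\frac{19}2-4z\Big)j+25+9z.$$
The function $g$ is affine, and
\begin{align*}
g(0)&=\frac{(j^2-12)^2}{24}+\frac{5j^2-38j+76}4>0,\\
g(2/5)&=\frac{(j^2-20)^2}{80}+\frac{15j^2-158j+472}{20}>0,
\end{align*}
because both quadratic polynomials have negative discriminants. This proves \eqref{Goal}, and hence Lemma~\ref{Key}.
\end{proof}

\section{Proofs of Theorems~\ref{Th3} and~\ref{Th4}}\label{Sec4}

Let $\xi:\Sp^n\to[-\pi/2,\pi/2]$ be the latitude, that is, the signed distance to a fixed equator. Our barriers are hypersurfaces of the form $\{\xi=X(r,t)\}$, where $r$ is the coordinate on $I$. For a smooth function $X$ with values in $(-\pi/2,\pi/2)$, we define
$$\cN[X]:=\phi^2c^3\,\partial_rX\,\partial_r^2X-\frac{\phi'}\phi\,G+(n-1)\,c\,\partial_rX\tan X,$$
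where $\phi=\phi(r)$, $c=(1+\phi^2(\partial_rX)^2)^{-1/2}$, and $G=(n-1)c+c^3$. We begin with a comparison principle.

\begin{lemma}\label{Comp}
Let $[r_-,r_+]\subseteq I$, $t_0\in(0,T)$, and $X\in C^\infty([r_-,r_+]\times[0,t_0],(-\pi/2,\pi/2))$. Assume that $\partial_rX=0$ for $r=r_-$, and that $\partial_rX>0$ and $\partial_tX>\cN[X]$ for $r>r_-$. Let $\Sigma:=\{(x,r,t):\xi(x)=X(r,t)\}$. If $\rho(x,t)>r$ at the points of $\Sigma$ where $t=0$ or $r=r_+$, then $\rho(x,t)>r$ at all points of $\Sigma$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Comp}]
Otherwise, there is a first time $t>0$ at which $\rho(x,t)=r$ for some $(x,r,t)\in\Sigma$, and $r<r_+$. Let $x(s)$ be the point of latitude $X(s,t)$ on the meridian of $x$. The function $s\mapsto\rho(x(s),t)-s$ is nonnegative, and its derivative at $r_-$ is $-1$. Hence it does not vanish at $r_-$, and so $r>r_-$. Near $(x,t)$, the relation $\xi=X(\psi,t)$ thus defines a smooth function $\psi$, which lies below $\rho$ up to time $t$ and agrees with $\rho$ at $(x,t)$. At this point, $\partial_t\psi\ge\partial_t\rho=\cQ[\rho]\ge\cQ[\psi]$. On the other hand, with $p=1/\partial_rX$, we have
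$$\partial_t\psi=-p\,\partial_tX,\qquad\psi_{nn}=-p^3\partial_r^2X,\qquad\psi_{ii}=-p\tan X\quad\text{for }i<n.$$
Hence \eqref{Frame} gives $\cQ[\psi]=-p\,\cN[X]>\partial_t\psi$, which is a contradiction.
\end{proof}

The next lemma reduces the construction of blowing-up solutions to a Taylor expansion.

\begin{lemma}\label{Blow}
Assume that $0$ is an interior point of $I$. Let $\lambda,b>0$ and
$$A:=2/\lambda^2,\qquad X_0(r):=Ar^2+br^4,\qquad\sigma:=n\phi'(0)/\phi(0).$$
Assume that there exists $\delta>0$ such that, for both signs,
\begin{equation}\label{Hyp}
\pm\big(\cN[\pm X_0-\sigma t]+\sigma\big)<0\qquad\text{for }0<\pm r\le\delta\text{ and }0\le t\le\delta.
\end{equation}
Then for every $\varepsilon>0$, there exist $\lambda'<\lambda$ and $\rho_0\in C^\infty(\Sp^n,I)$ such that $\omega_{\rho_0}(\theta)\le\min(\lambda'\sqrt\theta,\varepsilon)$ for all $\theta\in[0,\pi]$ and $T<\infty$.
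\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Blow}]
We fix $r_+\in(0,\min(\delta,\varepsilon/4))$ such that $[-2r_+,2r_+]\subset I$ and $X_0(2r_+)<1$, and we define
$$\rho_*:=\sgn(\xi)\min\big(\sqrt{|\xi|/A},\,2r_+\big).$$
This function is constant near the poles and satisfies $\omega_{\rho_*}(\theta)\le\min(\lambda\sqrt\theta,\varepsilon)$. By mollifying it in the variable $\xi$ and multiplying it by a number slightly less than $1$, we obtain smooth functions which have the required modulus and are arbitrarily close to $\rho_*$ in $C^0$. It thus suffices to show that $T<\infty$ for all $\rho_0$ in a $C^0$-neighborhood of $\rho_*$.

We claim that for every small $t_0>0$, if $\rho_0$ is close enough to $\rho_*$ and $T>t_0$, then
\begin{equation}\label{Claim}
\rho(\cdot,t_0)>0\qquad\text{on }\{\xi=-\sigma t_0\}.
\end{equation}
The reflection $(\xi,\rho)\mapsto(-\xi,-\rho)$ changes $\phi(r)$ into $\phi(-r)$ and $\sigma$ into $-\sigma$, and it preserves the flow, the graph of $\rho_*$, and \eqref{Hyp}. Applied after this reflection, the claim gives $\rho(\cdot,t_0)<0$ on the same set. Hence the claim implies $T\le t_0$.

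To prove the claim, we first control $\rho$ near the upper end of the barrier. Since $b>0$, we have $\rho_*>r_+$ on $\{\xi=X_0(r_+)\}$. We fix $\zeta\in C^\infty(\Sp^n)$ such that $\zeta>r_+$ on this set and $\zeta<\rho_*$ in $\Sp^n$, and we require that $\rho_0>\zeta$. At a minimum point of $\rho(\cdot,t)-\zeta$, the quantity $\cQ[\rho]$ is bounded from below in terms of $\zeta$, $\phi$, and $n$. Hence $\rho\ge\zeta-Ct$ with $C$ independent of $\rho_0$. It follows that for some $\delta'>0$ independent of $\rho_0$,
\begin{equation}\label{Top}
\rho(x,t)>r_+\qquad\text{if }|\xi(x)-X_0(r_+)|\le\delta'\text{ and }t<\min(\delta',T).
\end{equation}
Let $t_0\in(0,\min(\delta,\delta'))$ be such that $|\sigma|t_0<\min(\delta',1/2)$ and $(n-1)\tan(|\sigma|t_0)\le A\phi(0)^2$. We fix $m>2/(A\phi(0)^2t_0)$, and for small $\nu\ge0$, we define
$$X(r,t):=X_0(r)-\sigma t+\nu\Big(1-\frac{2t}{t_0}-mr+m^2r^2\Big)\qquad\text{in }[0,r_+]\times[0,t_0].$$
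The function $\Phi(r,t,\nu):=\partial_tX-\cN[X]$ is smooth. We have $\Phi(0,t,0)=0$, and $\Phi(r,t,0)>0$ for $r>0$ by \eqref{Hyp}. Moreover,
$$\partial_\nu\Phi(0,t,0)=-\frac2{t_0}+m\big(2A\phi(0)^2-(n-1)\tan(\sigma t)\big)>0.$$
Thus $\partial_\nu\Phi>0$ for $(r,\nu)$ near $(0,0)$, while $\Phi(r,t,0)$ has a positive lower bound for $r$ away from $0$. Hence $\Phi>0$ in $[0,r_+]\times[0,t_0]$ for small $\nu>0$. For such $\nu$, the function $\partial_rX$ is independent of $t$, increasing in $r$, and vanishes at some $r_-\in(0,r_+)$.

We fix $\nu>0$ so small that, in addition, $|X(r_+,t)-X_0(r_+)|\le\delta'$ for $t\le t_0$. The assumption of Lemma~\ref{Comp} at $r=r_+$ then follows from \eqref{Top}. Since $X(r,0)>Ar^2$, we have $\rho_*>r$ on $\{\xi=X(r,0)\}$ for all $r\in[r_-,r_+]$. By compactness, the same is true of $\rho_0$ if it is close enough to $\rho_*$. Lemma~\ref{Comp} therefore applies. Finally, since $\nu$ is small,
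$$X(r_-,t_0)\le X(0,t_0)=-\sigma t_0-\nu<-\sigma t_0<X(r_+,t_0).$$
Thus $-\sigma t_0=X(r,t_0)$ for some $r\in(r_-,r_+)$, which proves \eqref{Claim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th3}]
Since $\lambda>\lambda_*$, we have $n\lambda^4\kappa>16\phi^4$ at some interior point of $I$, which we may assume to be $0$. With the notation of Lemma~\ref{Blow} and $b=1$, we obtain
$$\cN[\pm X_0-\sigma t]+\sigma=r\Big(\frac{16\phi(0)^2}{\lambda^4}-\frac{n\kappa(0)}{\phi(0)^2}+O(|r|+t)\Big).$$
Hence \eqref{Hyp} holds, and Theorem~\ref{Th3} follows from Lemma~\ref{Blow}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th4}(i)]
Here $\kappa=K\phi^4$ and $\lambda_*=2(nK)^{-1/4}$. We apply Lemma~\ref{Blow} with $\lambda=\lambda_*$, so that $4A^2=nK$ and $\sigma=0$. For $X=\pm X_0$, we have
\begin{align*}
\phi^2&=1+Kr^2+O(r^4),&\frac{\phi'}\phi&=Kr+\frac{K^2}3r^3+O(r^5),\\
c^3&=1-\frac{3nK}2r^2+O(r^4),&G&=n-\frac{n(n+2)K}2r^2+O(r^4),\\
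\partial_rX\,\partial_r^2X&=nKr+32Abr^3+O(r^5),&\partial_rX\tan X&=\frac{nK}2r^3+O(r^5).
\end{align*}
Since $(n-1)/2=(n-5/3)\kappa_n$, it follows that
$$\cN[\pm X_0]=\Big(32Ab-nK\Big(n-\frac53\Big)(K-\kappa_n)\Big)r^3+O(r^5).$$
As $K>\kappa_n$, condition \eqref{Hyp} holds for small $b>0$. Hence some $\lambda'<\lambda_*$ is not admissible, and so $\lambda_0<\lambda_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th4}(ii)]
Let $U:=100n\log k$, $t_0:=k^9$, and $\rho_0:=k^{-1}U\sin\xi$, where $k$ is large. In particular, $U\le k$. Since \eqref{Eq2} holds with $\lambda=\sqrt\pi\,U/k$, it suffices to prove that $T\le t_0$. Assume that $T>t_0$. As $\phi$ is even, uniqueness implies that $\rho$ is odd with respect to the equator. Hence $\rho=0$ on $\{\xi=0\}$, and $\rho\ge0$ in $\{\xi\ge0\}$ by the maximum principle.

We first show that
\begin{equation}\label{Low}
\rho>\psi:=k^{-1}\big(U\sin^2\xi-1-t/t_0\big)\qquad\text{for }\xi\ge0\text{ and }t\le t_0.
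\end{equation}
This holds for $t=0$ and for $\xi=0$. At a first point of equality, we would have $\cQ[\psi]\le\partial_t\psi=-k^{-10}$ and $\psi\ge0$, so that $\phi'(\psi)\ge0$. Then \eqref{Frame}, extended by continuity at the pole, gives
$$\cQ[\psi]\ge\frac{2U}{kW}\Big(\frac{\phi^2}{W^2}\cos(2\xi)-(n-1)\sin^2\xi\Big),\qquad\text{with }\frac12\le\frac{\phi^2}{W^2}\le1.$$
If $\sin^2\xi\le1/(2n)$, then the right-hand side is nonnegative. Otherwise, $W\ge\frac12e^{k\psi}\ge\frac12e^{-2}k^{50}$, and so $\cQ[\psi]\ge-4ne^2k^{-50}$. Both cases are impossible for large $k$, which proves \eqref{Low}.

We now set $r_-:=1/k$, $r_+:=(1+8\log(1+k/2))/k$, and
$$X(r,t):=\frac12\Big(1-\frac t{t_0}\Big)+\frac{s^2}{k^2}\,,\qquad\text{where }s:=e^{(kr-1)/8}-1\in[0,k/2].$$
Then $0\le X\le3/4$, so that $0\le\tan X\le1$, and $X\ge1/4$ when $t=0$ or $r=r_+$. Since $\sin^2(1/4)>1/20$, it follows from \eqref{Low} that $k\rho>10\log k-2>kr_+$ for $\xi\ge1/4$ and $t\le t_0$. Moreover, $\partial_rX=0$ for $r=r_-$, and for $r>r_-$,
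$$0<\partial_rX=\frac{s(1+s)}{4k}\le\frac k8\,,\qquad\frac{\partial_r^2X}{\partial_rX}=\frac k8\Big(2+\frac1s\Big),\qquad\frac{\phi'}\phi\ge k\tanh1\ge\frac{3k}4\,.$$
We have $1-c^2\le\min(1,\phi\,\partial_rX)$, and $\phi\,\partial_rX\le s$ when $s\le1$ and $k$ is large. Hence $1-c^2\le\min(1,s)$, and so
$$\frac{\cN[X]}c\le(1-c^2)\frac{\partial_r^2X}{\partial_rX}-(n-1)\Big(\frac{\phi'}\phi-\partial_rX\Big)\le\frac{3k}8-\frac{5k}8=-\frac k4\,.$$
Since $\phi\le e(1+k/2)^8$ in $[r_-,r_+]$, we have $c\ge k^{-9}$ for large $k$. Thus $\cN[X]\le-k^{-8}/4<-k^{-9}/2=\partial_tX$. As $X(r_-,t_0)=0$, Lemma~\ref{Comp} gives $\rho(\cdot,t_0)>1/k$ on the equator, where we know that $\rho=0$. This contradiction completes the proof of Theorem~\ref{Th4}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AndClu1} B. Andrews and J. Clutterbuck, \emph{Lipschitz bounds for solutions of quasilinear parabolic equations in one space variable}, J. Differential Equations \textbf{246} (2009), 4268--4283.

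\bibitem{AndClu2} B. Andrews and J. Clutterbuck, \emph{Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue}, Anal. PDE \textbf{6} (2013), 1013--1024.

\bibitem{BerDal} M. Bertsch and R. Dal Passo, \emph{Hyperbolic phenomena in a strongly degenerate parabolic equation}, Arch. Rational Mech. Anal. \textbf{117} (1992), 349--387.

\bibitem{Cant} D. Cant, \emph{A curvature flow and applications to an isoperimetric inequality}, preprint (2016).

\bibitem{GuanLi} P. Guan and J. Li, \emph{A mean curvature type flow in space forms}, Int. Math. Res. Not. IMRN (2015), no.~13, 4716--4740.

\bibitem{GuanLiWang} P. Guan, J. Li, and M.-T. Wang, \emph{A volume preserving flow and the isoperimetric problem in warped product spaces}, Trans. Amer. Math. Soc. \textbf{372} (2019), 2777--2798.

\bibitem{Kru} S. N. Kruzhkov, \emph{Nonlinear parabolic equations with two independent variables}, Trudy Moskov. Mat. Obshch. \textbf{16} (1967), 329--346.

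\bibitem{Lie} G. M. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, River Edge, NJ, 1996.

\bibitem{Vet} J. V\'etois, \emph{Convergence result and blow-up examples for the Guan--Li mean curvature flow on warped product spaces}, Comm. Anal. Geom. \textbf{29} (2021); arXiv:1705.10839.

\end{thebibliography}

\end{document}
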